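\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.4cm]{geometry}

\title{Non-locality and failure of reflection positivity \\ for rooted staggered fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\Zz}{{\cal Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\xx}{{\bf x}}
\newcommand{\yy}{{\bf y}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\SU}{{\rm SU}}
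\newcommand{\SL}{{\rm SL}}

\begin{document}

\maketitle

\begin{abstract}
The locality problem for fractional powers of the staggered fermion determinant is solved. No fermion operator decaying faster than the free quark propagator reproduces such a power, even when combined with bosonic determinants and a gauge action that are equally local. Every smaller decay rate is attained. With a dynamical gauge field, reflection positivity is shown to fail for gauge invariant gluonic observables at all couplings and masses. For almost every mass there is also no transfer matrix conserving the quark number. All results concern a non-zero lattice spacing.

\vspace{.1cm}

\noindent MSC 2020: 81T25, 81V05, 47B35, 46E22
\end{abstract}

\section{Overview}
\label{sec-Overview}

A staggered fermion \cite{KS,STW} describes four species of quarks, called tastes. In order to simulate one or two species, its determinant is replaced by the fourth root or the square root \cite{MPR}. Many precision computations in lattice QCD rest on this prescription \cite{Baz}. As a root of a determinant is not given as the integral of a local Boltzmann weight, it was asked in \cite{Jan,BDJK,Ada} whether it is nevertheless the determinant of some local operator, possibly up to a local gauge action. A negative answer is expected on physical grounds \cite{BGS}, but no unconditional proof seems to be available. This work supplies one and determines the best possible range of such an operator. It further shows that the rooted theory has states of negative norm which are created by the gauge field alone.

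\vspace{.2cm}

Let us fix the setting, in units of the lattice spacing. The lattice is $\Lambda_N=(\ZM/L\ZM)^3\times\ZM/N\ZM$ with points $x=(\xx,t)$. A gauge field consists of matrices $U_\nu(x)\in\SU(N_c)$, $\nu=1,\ldots,4$, and the staggered operator is
\begin{equation}
\label{eq-D}
(D_N\psi)(x)
\;=\;
\frac{1}{2}\sum_{\nu=1}^4\eta_\nu(x)\big(U_\nu(x)\psi(x+e_\nu)-U_\nu(x-e_\nu)^*\psi(x-e_\nu)\big)
\;,
\end{equation}
where $\eta_\nu(x)=(-1)^{x_1+\ldots+x_{\nu-1}}$ and $\psi$ is periodic in space and antiperiodic in time. The following is assumed throughout:

\vspace{.2cm}

\noindent $\bullet$ $L\geq 4$ and $N\geq 4$ are even, and the number of colors is $N_c\geq 3$;

\vspace{.1cm}

\noindent $\bullet$ the quark mass $m$ is positive;

\vspace{.1cm}

\noindent $\bullet$ the exponent $\alpha>0$ is not an integer.

\vspace{.2cm}

\noindent The matrix $D_N$ is skew-adjoint and anticommutes with $(-1)^{x_1+\ldots+x_4}$. Hence $\det(m+D_N)>0$, and the rooted determinant $\det(m+D_N)^\alpha$ is well-defined. The cases used in practice are $N_c=3$ with $\alpha=\frac14$ or $\alpha=\frac12$.

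\vspace{.2cm}

The size $L$ will be kept fixed and locality is only required in the time direction. For $\delta>0$, let $\Uu_\delta$ be the set of gauge fields on the cylinder $(\ZM/L\ZM)^3\times\ZM$ which are periodic in time and satisfy $\|U_\nu(x)-\one\|<\delta$ for all links. Further let $b\in2\NM$ be a block length.

\begin{defini}
\label{def-Local}
Let $\mu>0$. A $\mu$-local operator associates to each $U\in\Uu_\delta$ square matrices $K(s,t)$, $s,t\in b\ZM$, of a fixed size which are covariant under time shifts by $b$ and satisfy $\|K(s,t)\|\leq Ce^{-\mu|s-t|}$. If $N\in b\NM$ is a period of $U$, its finite-volume version is
$$
K_N(s,t)\;=\;\sum_{j\in\ZM}\sigma^jK(s,t+jN)\;,\qquad s,t\in\{b,2b,\ldots,N\}\;,
$$
with a fixed sign $\sigma$. A $\mu$-local action is a family $S_N=s(b)+s(2b)+\ldots+s(N)+\Oo(e^{-\mu N})$ where the $s(t)\in\CM$ are covariant functions of $U$. All constants may depend on $U$, $L$ and $m$.
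\end{defini}

\begin{defini}
\label{def-Rep}
A $\mu$-local representation of the rooted determinant consists of a $\mu$-local action $S$ and $\mu$-local operators $K=-K^T$ and $B=B^T$ such that $\det(B_N)\neq0$ and
\begin{equation}
\label{eq-Rep}
\det(m+D_N)^{2\alpha}\;=\;e^{-2S_N}\;\frac{\det(K_N)}{\det(B_N)}
\end{equation}
for all $U\in\Uu_\delta$ and all sufficiently large periods $N\in b\NM$ of $U$.
\end{defini}

The r.h.s. of \eqref{eq-Rep} is the square of a general Gaussian integral over Majorana fermions and real bosons. In particular, an identity $\det(m+D_N)^\alpha=e^{-S_N}\det(K'_N)$ is covered by taking $B=\one$ and the off-diagonal matrix $K$ with entries $K'$ and $-(K')^T$.

\begin{theo}
\label{theo-Local}
Let $E(m)={\rm arsinh}(m)$.

\vspace{.1cm}

\noindent {\rm (i)} For $\mu>E(m)$, the rooted determinant has no $\mu$-local representation, whatever $\delta$ and $b$ are.

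\vspace{.1cm}

\noindent {\rm (ii)} For $\mu<E(m)$, it has a $\mu$-local representation for all $\delta$ and $b$.
\end{theo}

\begin{remark}
{\rm
At lattice spacing $a$ one has $m=a\,m_0$, with $m_0$ the bare mass in physical units. The optimal range $a/E(m)$ is thus at least $1/m_0$, the Compton length of the quark. A local lattice theory would need a range of order $a$. The number of field components and the dependence of $K$, $B$ and $S$ on $m$ are arbitrary in (i). Neither gauge covariance nor any chiral or hermiticity property is assumed.
\hfill $\diamond$}
\end{remark}

\begin{remark}
\label{rem-Prior}
{\rm
Let us compare with earlier works. Bunk, Della Morte, Jansen and Knechtli \cite{BDJK} showed that one particular candidate, the operator square root, has a range of order $1/m$. This is essentially the operator used in (ii), and (i) says that no other choice does better. For the trivial gauge field, local roots do exist \cite{Ada,MP,Sh1}, so that the quantifier over $U$ is essential. Closest to (i) is the argument of Bernard, Golterman and Shamir \cite{BGS}: a local fourth root would give the unrooted theory an exact $\SU(4)$ symmetry, in conflict with the taste splitting of its pions. The input on the pion spectrum is supported by simulations and effective field theory, but is not proved. The idea that taste splitting obstructs locality is also behind the proof given here. It is applied to single quarks in a weak static electric field, where the splitting can be established. Each of these quark states then enters the rooted determinant with the multiplicity $\alpha$.
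\hfill $\diamond$}
\end{remark}

\begin{remark}
{\rm
Present simulations use smeared links and three-link terms in order to reduce the taste splitting \cite{Baz,Fol}. Theorem~\ref{theo-Improved} below extends (i) to such operators, up to countably many masses.
\hfill $\diamond$}
\end{remark}

Theorem~\ref{theo-Local} leaves the possibility that a local and unitary description emerges once the gauge field is integrated out. To address this, let $S_W=-\frac{\beta}{N_c}\sum_p\Re e\,\Tr(U_p)$ be the Wilson plaquette action with $\beta\geq0$ and let $\langle\,\cdot\,\rangle_N$ be the expectation w.r.t. the probability measure proportional to
$$
e^{-S_W}\,\det(m+D_N)^\alpha\,dU\;,
$$
where $dU$ is the Haar measure. Further let $\theta$ be the reflection $t\mapsto1-t$, acting on gauge fields. For integer exponents, reflection positivity \cite{OS,STW} states that $\langle F\cdot F\circ\theta\rangle_N\geq0$ for real gauge invariant functions $F$ of the links in $1\leq t\leq\frac N2$. This form is the scalar product of the physical Hilbert space.

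\begin{theo}
\label{theo-RP}
For all $\beta$, $m$ and $L$ there exist $n_0\in\NM$ and a real gauge invariant polynomial $F$ in the links of the slab $1\leq t\leq n_0$ such that
$$
\langle F\cdot F\circ\theta\rangle_N\;\leq\;-1\qquad\mbox{for all even }N>2n_0\;.
$$
\end{theo}

As $F$ does not depend on $N$, the violation persists at zero temperature. The last result also excludes descriptions which are not unitary. Let $D_{N,\phi}$ be given by \eqref{eq-D} with the boundary condition $\psi(x+Ne_4)=-e^{\imath\phi}\psi(x)$. The canonical partition function with quark number $Q$ is
$$
Z_N^Q\;=\;\int_0^{2\pi}\frac{d\phi}{2\pi}\;e^{-\imath Q\phi}\int dU\;e^{-S_W}\,\det(m+D_{N,\phi})^\alpha\;.
$$

\begin{theo}
\label{theo-Transfer}
There is a $Q\in N_c\NM$, depending only on $\alpha$, $N_c$ and $L$, with the following property. For all $\beta$ and $b$ and Lebesgue almost every $m$, there are no trace class operators $T_\pm$ such that
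\begin{equation}
\label{eq-Trace}
Z^Q_{bn}\;=\;\Tr(T_+^n)-\Tr(T_-^n)\qquad\mbox{for all large }n\;.
\end{equation}
\end{theo}

\begin{remark}
{\rm
The operators $T_\pm$ need not be selfadjoint, and $T_-$ allows for ghosts. For $N_c=3$, $\alpha=\frac14$ and $L$ not divisible by $8$, one can take $Q=3$. The reason is that a static baryon then has $\frac{15}{128}L^3$ ground states. Violations of unitarity in the rooted theory were predicted from chiral perturbation theory and observed numerically in scalar meson correlators \cite{Pre,BDFP}. Theorems~\ref{theo-RP} and \ref{theo-Transfer} involve neither an effective theory nor a prescription for valence quarks.
\hfill $\diamond$}
\end{remark}

\begin{remark}
{\rm
Nothing is claimed here about the continuum limit. In particular, the results are compatible with the arguments that non-locality and negative norms disappear as $a\to0$ \cite{BGS,Sh2}. That question is debated in \cite{Sha,Cre} and is not settled by this work.
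\hfill $\diamond$}
\end{remark}

Section~\ref{sec-Local} contains the proof of Theorem~\ref{theo-Local}, and Section~\ref{sec-Improved} its extension to improved operators. Theorems~\ref{theo-RP} and \ref{theo-Transfer} are proved in Sections~\ref{sec-RP} and \ref{sec-Transfer}, which can be read independently. They use a continuation principle for kernels from Appendix~\ref{app-Kernel} and a count of color singlets from Appendix~\ref{app-Singlets}.

\section{Optimal range of a local representation}
\label{sec-Local}

Let $\Hh=\ell^2((\ZM/L\ZM)^3,\CM^{N_c})$ be the space of one time slice. Its dimension $M=N_cL^3$ is even. With $\epsilon=(-1)^{x_1+x_2+x_3}$, the staggered operator reads
\begin{equation}
\label{eq-Slices}
(D\psi)_t\;=\;A_t\psi_t+\tfrac12\,\epsilon\,\big(g_t\psi_{t+1}-g_{t-1}^*\psi_{t-1}\big)\;,\qquad\psi_t\in\Hh\;.
\end{equation}
Here $A_t=-A_t^*$ contains the spatial links and anticommutes with $\epsilon$. The temporal links form an element $g_t$ of the group $\Gg=\SU(N_c)^{L^3}$, which acts on $\Hh$ and commutes with $\epsilon$.

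\vspace{.2cm}

An elementary fact on exponential sums will be used repeatedly. If a finite sum $\sum_ja_j\lambda_j^n$ with distinct $\lambda_j$ is $o(\rho^n)$, then $a_j=0$ whenever $|\lambda_j|\geq\rho$. This follows by inverting a Vandermonde matrix. The next lemma is also standard.

\begin{lemma}
\label{lem-Product}
Let $\rho<1$ and let $\Phi\not\equiv0$ be holomorphic near the annulus $\rho\leq|w|\leq\rho^{-1}$. Let $W_\Phi$ list, with multiplicities, the zeros with $\rho\leq|w|\leq1$ and the reciprocals of the zeros with $1<|w|\leq\rho^{-1}$. Then for $\sigma=\pm1$
$$
\prod_{w^n=\sigma}\Phi(w)\;=\;\pm\,c^n\prod_{w\in W_\Phi}(1-\sigma w^n)\;\big(1+\Oo(\rho^n)\big)\;,
$$
with a sign and a number $c\neq0$ that are independent of $n$.
\end{lemma}

\noindent {\bf Proof.} Each $v\in W_\Phi$ corresponds to a factor $1-v/w$ or $1-vw$ of $\Phi$, and the product of either over $w^n=\sigma$ is $1-\sigma v^n$. What remains of $\Phi$ is of the form $w^ke^{h(w)}$ with $k\in\ZM$ and $h=\sum_jh_jw^j$ holomorphic near the annulus. Now $\prod_{w^n=\sigma}w=-\sigma(-1)^n$ and $\sum_{w^n=\sigma}h(w)=n\sum_j\sigma^jh_{jn}=nh_0+\Oo(\rho^n)$.
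\hfill $\Box$

\vspace{.2cm}

For a time-independent gauge field let us set
\begin{equation}
\label{eq-f}
f(z)\;=\;\det\big(m+A+\tfrac12\epsilon(zg-z^{-1}g^{-1})\big)\;,\qquad\Delta(w)\;=\;\prod_{z^b=w}f(z)\;.
\end{equation}
These are Laurent polynomials without zeros on the unit circle. Let $W$ list the zeros of $\Delta(w)\Delta(w^{-1})$ in $0<|w|<1$. A Fourier transform in time and the above factorization give the familiar reduction formula (compare \cite{Gib})
\begin{equation}
\label{eq-Reduce}
\det(m+D_{bn})\;=\;\prod_{w^n=-1}\Delta(w)\;=\;c^n\prod_{w\in W}(1+w^n)\;.
\end{equation}
Here $c>0$ because the l.h.s. is positive and the last product tends to $1$.

\begin{proposi}
\label{prop-Split}
For all $\delta$, $b$ and $\mu>E(m)$ there is a time-independent $U\in\Uu_\delta$ such that the elements of $W$ are pairwise distinct and one of them has modulus larger than $e^{-\mu b}$.
\end{proposi}

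\noindent {\bf Proof.} Let us choose real traceless diagonal matrices $\Theta(\xx)$ such that their $M$ diagonal entries $\theta_1,\ldots,\theta_M$ have non-zero and pairwise distinct absolute values. This is possible because $N_c\geq3$. Let the spatial links be trivial and $g=e^{\imath s\Theta}$. The coefficients of $f$ are entire in $s$, and those of $z^{M}$ and $z^{-M}$ are non-zero constants. Therefore the discriminant of the polynomial $w^{2M}\Delta(w)\Delta(w^{-1})$ is an entire function of $s$.

\vspace{.1cm}

To see that it does not vanish identically, take $s=-\imath\tau$ with $\tau\to\infty$ and substitute $z=e^{-\tau\theta_j}\zeta$ in \eqref{eq-f}. All diagonal entries of the matrix other than the $j$th then diverge, locally uniformly in $\zeta\neq0$, while the off-diagonal part $A$ is fixed. After dividing each of these rows by its diagonal entry, the determinant converges to $m+\frac12\epsilon_j(\zeta-\zeta^{-1})$. This function has two zeros, of moduli $e^{E(m)}$ and $e^{-E(m)}$. By Hurwitz' theorem, $f$ has zeros with
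$$
\log|z|\;=\;-\tau\theta_j\pm E(m)+o(1)\;,\qquad j=1,\ldots,M\;.
$$
For large $\tau$ these are all $2M$ zeros of $f$, and together with their reciprocals they have $4M$ distinct moduli. Hence their $b$th powers are distinct and the discriminant is non-zero.

\vspace{.1cm}

It follows that the elements of $W$ are distinct for all small real $s\neq0$. For $s=0$, the operator $A$ annihilates the functions that are constant on $\{\epsilon=1\}$ and vanish elsewhere. Thus $f(e^{-E(m)})=0$, and the second claim follows from the continuity of the zeros in $s$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Local}. (i) Suppose that \eqref{eq-Rep} holds, and let $U$ be as in Proposition~\ref{prop-Split}. Pick $w_1\in W$ of maximal modulus and $\rho$ with $e^{-\mu b}<\rho<|w_1|$. As $U$ is time-independent,
$$
\det(K_{bn})\;=\;\prod_{w^n=\sigma}\det\big(\widehat K(w)\big)\;,\qquad\widehat K(w)\;=\;\sum_{j\in\ZM}K(0,jb)\,w^j\;.
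$$
The function $\det\widehat K$ is holomorphic for $e^{-\mu b}<|w|<e^{\mu b}$, and by \eqref{eq-Rep} it does not vanish identically. Hence Lemma~\ref{lem-Product} applies. Due to $\widehat K(w)^T=-\widehat K(w^{-1})$, each $w$ with $|w|<1$ occurs an even number of times in the resulting product. The same holds for $B$. Let $P_n$ and $Q_n$ be the products of the factors with $|w|=1$ for $K$ and $B$ respectively. They are finite sums of unimodular exponentials, and non-zero for large $n$. Using $S_{bn}=ns(0)+\Oo(\rho^n)$ and \eqref{eq-Reduce}, the identity \eqref{eq-Rep} becomes
\begin{equation}
\label{eq-Compare}
\prod_{w\in W}(1+w^n)^{2\alpha}\;=\;\pm\,\gamma^n\,\frac{P_n}{Q_n}\;\Pi_n^2\;\big(1+\Oo(\rho^n)\big)\;.
\end{equation}
Here $\gamma\neq0$, the powers on the left are principal values, and $\Pi_n$ is a finite product of integer powers of factors $1\pm v^n$ with $|v|<1$.

\vspace{.1cm}

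From \eqref{eq-Compare} one gets $\pm\gamma^nP_n/Q_n\to1$. Neither $P_n$ nor $Q_n$ can tend to zero, and both are bounded, so $|\gamma|=1$. Then $\pm\gamma^nP_n-Q_n$ is a sum of unimodular exponentials tending to zero, and thus vanishes. The prefactor in \eqref{eq-Compare} is therefore equal to $1$, and taking square roots near $1$ gives
\begin{equation}
\label{eq-Integer}
\prod_{w\in W}(1+w^n)^{\alpha}\;=\;\Pi_n+\Oo(\rho^n)\;.
\end{equation}
By the binomial series, both sides are finite exponential sums up to $\Oo(\rho^n)$. On the r.h.s. all coefficients are integers. On the l.h.s. the coefficient of $w_1^n$ is $\alpha$, because $w_1$ occurs once in $W$ and every product of two or more elements of $W$ has a smaller modulus. This contradicts $\alpha\notin\ZM$.

\vspace{.1cm}

(ii) On the cylinder, the selfadjoint part of $D_{\pm}=e^{\pm\mu t}De^{\mp\mu t}$ has norm at most $\sinh(\mu)<m$ by \eqref{eq-Slices}. Hence $\|\one-(m+D_\pm)/c\|<1$ for a large constant $c$, uniformly in $U$, and the same holds for $D$ and $D_N$. The binomial series
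$$
K'\;=\;(m+D)^\alpha\;=\;c^\alpha\sum_{j\geq0}\binom{\alpha}{j}\Big(\frac{m+D}{c}-\one\Big)^j
$$
thus also converges after conjugation with $e^{\pm\mu t}$, so that $K'$ is $\mu$-local. Passing to finite volume term by term gives $K'_N=(m+D_N)^\alpha$ for $\sigma=-1$. The non-real eigenvalues of $m+D_N$ come in conjugate pairs, so that $\det(K'_N)=\det(m+D_N)^\alpha$.
\hfill $\Box$

\begin{remark}
{\rm
The same field $U$ rules out interacting auxiliary fields which have a trace class transfer matrix. Indeed, by Lidskii's theorem $\Tr(T_+^n)-\Tr(T_-^n)$ is a finite exponential sum with integer coefficients up to $\Oo(r^n)$, for any $r>0$. By the argument following \eqref{eq-Integer}, it cannot be equal to $\det(m+D_{bn})^\alpha$ for all large $n$.
\hfill $\diamond$}
\end{remark}

\section{Improved staggered operators}
\label{sec-Improved}

Let us now replace \eqref{eq-D} by
\begin{equation}
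\label{eq-Improved}
(D\psi)(x)=\sum_{\nu=1}^4\sum_{r=1,3,\ldots,R}\eta_\nu(x)\big(V_{\nu,r}(x)\psi(x+re_\nu)-V_{\nu,r}(x-re_\nu)^*\psi(x-re_\nu)\big)\;,
\end{equation}
with $R$ odd. Each $V_{\nu,r}(x)\in\CM^{N_c\times N_c}$ is a function of finitely many links of $\ZM^4$ which does not depend on $m$. It is supposed to be translation covariant, to transform like a parallel transporter from $x+re_\nu$ to $x$, and to be continuously differentiable near the trivial field. At the trivial field it is equal to $c_r\one$, with $c_r\in\RM$ and $c_R\neq0$. The stout, asqtad and HISQ operators for light quarks are of this form. The free decay rate is now
$$
E(m)\;=\;\min\Big\{\big|\log|z|\big|\;:\;\sum_rc_r(z^r-z^{-r})=m\Big\}\;.
$$
With the usual normalization $\sum_r2rc_r=1$ one has $E(m)\leq m+\Oo(m^3)$ for small $m$.

\begin{theo}
\label{theo-Improved}
Let $L$ be sufficiently large. For all $m$ outside of a countable set, the rooted determinant of \eqref{eq-Improved} has no $\mu$-local representation with $\mu>E(m)$ and $b$ coprime to $R$.
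\end{theo}

\noindent {\bf Proof.} Only Proposition~\ref{prop-Split} has to be replaced, with $f$ now being the determinant of the symbol of $m+D$. Let again $U_4=e^{\imath s\Theta(\xx)}$ with trivial spatial links. This field is fixed by constant diagonal gauge transformations, so that all $V_{\nu,r}$ are diagonal. By covariance under all constant gauge transformations and Schur's lemma,
$$
V_{4,R}(\xx)\;=\;c_R\Big(\one+\imath s\sum_\yy\varphi(\yy)\,\Theta(\xx+\yy)\Big)+o(s)
$$
for a finitely supported function $\varphi:\ZM^3\to\CM$. A constant $\Theta$ is a pure gauge on $\ZM^4$, which implies $\sum_\yy\varphi(\yy)=R$. Hence for large $L$ the Fourier transform of $\Re e\,\varphi$ is non-zero at the momenta $0$ and $\pm\frac{2\pi}{L}e_j$, $j=1,2,3$. Consequently $\sum_\yy\Re e\,\varphi(\yy)\Theta(\xx+\yy)$ can be made equal to any real traceless diagonal function composed of these modes. The modes separate points and $N_c\geq3$, so a generic such function has entries with non-zero and distinct absolute values. Fix such a $\Theta$ and let $v_1,\ldots,v_M$ be the diagonal entries of $V_{4,R}$. For small $s\neq0$ the $2M$ numbers $v_j^b$ and $\overline{v_j}^{\,b}$ then have distinct arguments.

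\vspace{.1cm}

Now let $m\to\infty$ at fixed $s$. Locally uniformly in $\zeta\neq0$,
$$
m^{-M}f(m^{1/R}\zeta)\;\to\;\prod_j(1+\epsilon_jv_j\zeta^R)\;,\qquad
m^{-M}f(m^{-1/R}\zeta)\;\to\;\prod_j(1-\epsilon_j\overline{v_j}\,\zeta^{-R})\;.
$$
This locates all $2RM$ zeros of $f$. As $b$ is even and coprime to $R$, the elements of $m^{b/R}W$ converge to the $R$th roots of the numbers $v_j^b$ and $\overline{v_j}^{\,b}$, each root occurring once. So they are distinct for large $m$. The discriminant of $w^{2RM}\Delta(w)\Delta(w^{-1})$ is thus a non-zero polynomial in $m$. Let us exclude its zeros for all $b$ and for $s$ in a sequence tending to $0$. For $s=0$, the same functions as before show that $W$ has an element of modulus $e^{-bE(m)}$, and one concludes by continuity.
\hfill $\Box$

\section{Gluonic states of negative norm}
\label{sec-RP}

This section contains the proof of Theorem~\ref{theo-RP}. The two halves of the lattice interact through their boundary Green matrices. It will be shown that this interaction is not a non-negative kernel, and then that the gauge field can steer the Green matrix through an open set.

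\vspace{.2cm}

Let $D_+$ be the compression of \eqref{eq-Slices} to $1\leq t\leq n$, where $n=\infty$ is allowed, and let $J$ be the inclusion of the slice $t=1$. The boundary Green matrix is
$$
X\;=\;\tfrac12\,J^*(m+D_+)^{-1}J\;.
$$
As $D_+$ is skew-adjoint and anticommutes with $(-1)^t\epsilon$, it lies in
$$
\Cc\;=\;\big\{X\in\CM^{M\times M}\,:\,X^*=\epsilon X\epsilon\,,\;\;X+X^*>0\big\}\;.
$$
This is an open convex cone in a real vector space of dimension $M^2$, and it is invariant under conjugation by $\Gg$. For finite $n$ one also has $\det(m+D_+)>0$.

\vspace{.2cm}

Next consider the compression $D_{[n]}$ to $1-n\leq t\leq n$. Let a prime refer to the reflected gauge field and set $g=g_0^*$. In the variables $\psi_t$ and $\epsilon\psi_{1-t}$ with $1\leq t\leq n$, one reads off from \eqref{eq-Slices} that
$$
m+D_{[n]}\;=\;\begin{pmatrix}m+D_+&-\frac12JgJ^*\\ \frac12Jg^*J^*&(m+D'_+)^*\end{pmatrix}\;.
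$$
The Schur complement formula gives
\begin{equation}
\label{eq-Schur}
\det(m+D_{[n]})\;=\;\det(m+D_+)\,\det(m+D_+')\,\det\big(\one+Xg(X')^*g^*\big)\;.
\end{equation}
For $X,X'\in\Cc$, the matrix $\one+X(X')^*=X(X^{-1}+(X')^*)$ is invertible because both factors have positive real part. Its determinant is real by the symmetry in the definition of $\Cc$, and it is positive as one sees by scaling $X$ to $0$.

\vspace{.2cm}

If the spatial links at $t=0$ and $t=1$ are trivial, the plaquettes between these slices contribute a continuous weight $\omega(g)>0$ to $e^{-S_W}$. Let us set
$$
k(X,X')\;=\;\int_\Gg dg\;\omega(g)\,\det\big(\one+Xg(X')^*g^*\big)^\alpha\;.
$$
This function is real analytic on $\Cc\times\Cc$ and continuous on its closure. A real kernel $k$ is called non-negative on a set if $\sum_{i,j}c_ic_jk(X_i,X_j)\geq0$ for all finite families of points $X_i$ in that set and all $c_i\in\RM$.

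\begin{lemma}
\label{lem-Negative}
There is no non-empty open subset of $\Cc$ on which $k$ is non-negative.
\end{lemma}

\noindent {\bf Proof.} Otherwise $k$ is non-negative on $\Cc$ by Lemma~\ref{lem-Kernel}, and hence on its closure. The closure contains $s\,vv^*$ for $s\geq0$ and a unit eigenvector $v$ of $\epsilon$. For $s,s'\in[0,1)$,
$$
k(s\,vv^*,s'vv^*)\;=\;\sum_{j\geq0}\binom{\alpha}{j}(ss')^j\int_\Gg dg\;\omega(g)\,|v^*gv|^{2j}\;.
$$
Applying the $j$th forward difference quotient at $0$ in both variables shows that all coefficients are non-negative. But the integrals are positive, and $\binom{\alpha}{j}<0$ for $j=\lfloor\alpha\rfloor+2$.
\hfill $\Box$

\vspace{.2cm}

The equation $((m+D)\psi)_t=0$ can be written as $\Psi_{t+1}=\Tt_t\Psi_t$ with
$$
\Psi_t\;=\;\begin{pmatrix}\psi_t\\ g_{t-1}^{-1}\psi_{t-1}\end{pmatrix}\;,\qquad
\Tt_t\;=\;\begin{pmatrix}g_t^{-1}&0\\0&g_t^{-1}\end{pmatrix}\begin{pmatrix}-2\epsilon(m+A_t)&\one\\ \one&0\end{pmatrix}\;\in\;\SL(2M,\CM)\;.
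$$
After replacing adjoints of links by inverses, $\Tt_t$ is defined for links in $\SL(N_c,\CM)$. Let $\Mm$ be the set of all matrices obtained in this way, and let $\Tt\in\Mm$ be the one with trivial links.

\begin{lemma}
\label{lem-Dense}
The products of $4M^2-1$ elements of $\Mm$ are Zariski dense in $\SL(2M,\CM)$.
\end{lemma}

\noindent {\bf Proof.} Let $\Zz_j$ be the Zariski closure of $\Mm^j\Tt^{-j}$. These sets are irreducible and increasing, and $\Zz_{j+1}$ is the closure of $\Mm\Zz_j\Tt^{-1}$. Their dimension therefore grows strictly until the sequence becomes constant, so that $\Zz_j=\Zz$ for $j\geq4M^2-1$. From $\Tt\Zz\Tt^{-1}\subset\Zz$ and a comparison of dimensions one gets $\Tt\Zz\Tt^{-1}=\Zz$. Then $\Zz_j\Tt^j\Zz_j\Tt^{-j}\subset\Zz_{2j}$ shows that $\Zz$ is a closed submonoid, and hence a subgroup, of $\SL(2M,\CM)$. It remains to compute its Lie algebra $\mathfrak z$.

\vspace{.1cm}

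The group $\Zz$ contains $\Mm\Tt^{-1}$ and in particular $\Gg$, acting on both components. Varying the link between two neighbors $\xx$ and $\yy$ in a traceless direction $\xi\neq0$ shows that
\begin{equation}
\label{eq-Upper}
\begin{pmatrix}0&C\\0&0\end{pmatrix}\;\in\;\mathfrak z
\end{equation}
for $C=\xi\otimes(|\xx\rangle\langle\yy|-|\yy\rangle\langle\xx|)$. Conjugation with the central element $e^{2\pi\imath/N_c}$ at $\xx$ multiplies the two terms by different phases, as $N_c\geq3$. Moreover, $\SU(N_c)\times\SU(N_c)$ acts irreducibly on $\CM^{N_c\times N_c}$. Thus \eqref{eq-Upper} holds for $C=\xi\otimes|\xx\rangle\langle\yy|$ with any matrix $\xi$ and any ordered pair of neighbors. For these $C$ also
$$
\Tt^{-1}\begin{pmatrix}0&C\\0&0\end{pmatrix}\Tt\;=\;\begin{pmatrix}0&0\\C&0\end{pmatrix}\;\in\;\mathfrak z\;.
$$
Let $\Hh_\pm\subset\Hh\oplus\Hh$ be the eigenspaces of ${\rm diag}(\epsilon,-\epsilon)$. The matrix units just found connect, in both directions, all basis vectors within each $\Hh_\pm$. Hence $\mathfrak z$ contains $\mathfrak s=\mathfrak{sl}(\Hh_+)\oplus\mathfrak{sl}(\Hh_-)$.

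\vspace{.1cm}

The mass couples the two spaces. Indeed,
$$
\Tt\;=\;(\one+Y)\begin{pmatrix}-2\epsilon A&\one\\ \one&0\end{pmatrix}\;,\qquad Y\;=\;\begin{pmatrix}0&-2m\epsilon\\0&0\end{pmatrix}\;.
$$
The second factor exchanges $\Hh_+$ and $\Hh_-$ and thus normalizes $\mathfrak s$. Hence $(\one+Y)S(\one-Y)\in\mathfrak z$ for all $S\in\mathfrak s$. W.r.t. $\Hh_+\oplus\Hh_-$ the matrix $Y$ is off-diagonal with two non-zero blocks, and the off-diagonal part of this element of $\mathfrak z$ is $[Y,S]$. Both of its blocks are non-zero if $S=S_+\oplus0$ with $S_+$ invertible. As $M\geq3$, the two off-diagonal blocks of $\mathfrak{sl}(2M,\CM)$ are irreducible $\mathfrak s$-modules which occur with multiplicity one. So $\mathfrak z$ contains both of them, and they generate $\mathfrak{sl}(2M,\CM)$.
\hfill $\Box$

\begin{proposi}
\label{prop-Open}
Consider the gauge fields on $t\geq1$ for which $U_\nu(\xx,t)=\one$ unless $2\leq t\leq4M^2$. The set of their Green matrices $X$ with $n=\infty$ has an interior point in $\Cc$.
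\end{proposi}

\noindent {\bf Proof.} Set $g_0=\one$. A square summable sequence solves $((m+D)\psi)_t=0$ for all $t\geq1$ if and only if $(m+D_+)\psi=\frac12J\epsilon\psi_0$. The initial vectors $\Psi_1$ of these solutions hence form the graph $\{(X\epsilon\psi_0,\psi_0):\psi_0\in\Hh\}$. If $\Ee$ denotes this graph for the trivial field, then in general it is equal to $(\Tt_{4M^2}\cdots\Tt_2\Tt)^{-1}\Ee$. By Lemma~\ref{lem-Dense}, this formula defines a dominant morphism from a power of $\SL(N_c,\CM)$ to the Grassmannian of $M$-planes in $\CM^{2M}$. It is a submersion on a non-empty Zariski open set. That set contains a point with unitary links, since $\SU(N_c)$ is Zariski dense. At such a point, the derivatives of $X$ in the unitary directions span $\CM^{M\times M}$ over $\CM$. Their real span thus has dimension at least $M^2$, which is the dimension of $\Cc$.
\hfill $\Box$

\vspace{.2cm}

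\noindent {\bf Proof} of Theorem~\ref{theo-RP}. By Lemma~\ref{lem-Negative} there are finitely many fields $U^i$ as in Proposition~\ref{prop-Open}, with Green matrices $X_i$, and real numbers $c_i$ such that
\begin{equation}
\label{eq-Neg}
\sum_{i,j}c_ic_j\,k(X_i,X_j)\;<\;0\;.
\end{equation}
Let $n_0>4M^2+1$ and $N>2n_0$. Denote by $p_N(U,U')$ the joint density of the links $U$ in the slab $1\leq t\leq n_0$ and the reflected links $U'$ of the mirror slab. Then
$$
\langle F\cdot F\circ\theta\rangle_N\;=\;\int dU\,dU'\;F(U)\,F(U')\,p_N(U,U')\;.
$$
The value $p_N(U^i,U^j)$ is an integral over $g=g_0^*$ and over the remaining links $u$. Let $D^u$ be the staggered operator with the same $u$, but with trivial links otherwise. The difference $D_N-D^u$ is supported in a time window independent of $n_0$, $N$ and $u$. Hence $\det(m+D_N)/\det(m+D^u)$ is a fixed continuous function of $g$ and of the compression of $(m+D^u)^{-1}$ to this window.

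\vspace{.1cm}

Now $\|D^u\|\leq4$, and $\lambda\mapsto(m+\imath\lambda)^{-1}$ is a uniform limit of polynomials on $[-4,4]$. As $n_0\to\infty$, the compression thus converges to that of the free resolvent on the cylinder, uniformly in $u$ and $N$. The same limit is obtained if the lattice is cut off at the ends of the two slabs, where \eqref{eq-Schur} applies. By the same reasoning, the Green matrices of the finite slabs converge to $X_i$. Likewise the quotient of $\det(m+D_+)$ for $U^i$ and for the trivial field converges, as does its inverse, so that its limit $d_i$ is positive. Therefore
$$
\frac{\det(m+D_N)}{\det(m+D^u)}\;\longrightarrow\;C\,d_i\,d_j\,\det\big(\one+X_igX_j^*g^*\big)
$$
uniformly in $g$, $u$ and $N$, with $C>0$. The corresponding quotient of the weights $e^{-S_W}$ is $\omega(g)$ times a positive factor for $i$ and one for $j$. Integrating over $g$ and $u$ gives
\begin{equation}
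\label{eq-Density}
p_N(U^i,U^j)\;=\;C_{N,n_0}\,a_i\,a_j\,\big(k(X_i,X_j)+o(1)\big)\;,
\end{equation}
with $C_{N,n_0}>0$, fixed numbers $a_i>0$ and an error that tends to zero as $n_0\to\infty$, uniformly in $N$. Let us fix $n_0$ so large that the error changes the sum in \eqref{eq-Neg} by less than half of its modulus.

\vspace{.1cm}

The derivative of $\log\det(m+D_N)$ w.r.t. a single link is bounded uniformly in $N$, because $\|(m+D_N)^{-1}\|\leq m^{-1}$. The same is true for $S_W$. Hence $\log p_N$ is Lipschitz continuous uniformly in $N$. Being a probability density on a fixed compact group, $p_N$ is then bounded above and below by positive constants, and so is $C_{N,n_0}$. By \eqref{eq-Density}, the quadratic form of $p_N$ takes on the measure $\sum_ic_ia_i^{-1}\delta_{U^i}$ a negative value bounded away from zero. By equicontinuity, this remains so if the point masses are replaced by narrow continuous bumps, and then by polynomials. The resulting function $F$ can be averaged over the gauge transformations of the slab without changing the form, since $p_N$ is gauge invariant in each argument separately. A rescaling of $F$ completes the proof.
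\hfill $\Box$

\section{Absence of a transfer matrix}
\label{sec-Transfer}

The strategy for Theorem~\ref{theo-Transfer} is to continue \eqref{eq-Trace} analytically to infinitely heavy quarks. This relies on the following theorem of Hadamard \cite{Had}. Let $d(z)=\sum_ka_kz^k$ be holomorphic near $0$, and let $R_p\in(0,\infty]$ be the radius of the largest disc around $0$ to which $d$ extends meromorphically with at most $p$ poles. Then
$$
\ell_p\;:=\;\limsup_{k\to\infty}\big|\det(a_{k+i+j})_{0\leq i,j\leq p}\big|^{1/k}\;=\;(R_0R_1\cdots R_p)^{-1}\;.
$$
In particular, $d$ is meromorphic on $\CM$ if and only if $\frac{1}{p+1}\log\ell_p\to-\infty$. The next lemma is a variant of the classical extension theorems of Hartogs and Levi.

\begin{lemma}
\label{lem-Hartogs}
Let $\Omega\subset\CM$ be an open neighborhood of $[0,\infty)$. Let $\zeta_n$, $n\geq 2$, be holomorphic on $\Omega$ and suppose that $|\zeta_n|\leq C^n$ on each compact subset, with $C$ depending on the subset. Set
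$$
d_\kappa(z)\;=\;\exp\Big(-\sum_{n\geq2}\zeta_n(\kappa)\,\frac{z^n}{n}\Big)\;.
$$
If $d_0$ is not meromorphic on $\CM$, then the same holds for $d_\kappa$ for almost every $\kappa>0$.
\end{lemma}

\noindent {\bf Proof.} By Hadamard's criterion, the $\kappa>0$ for which $d_\kappa$ is meromorphic on $\CM$ form a Borel set. Suppose that it contains a compact set $I$ of positive measure. Choose an open rectangle $\Omega'$ containing $0$ and $I$ with closure in $\Omega$. After rescaling $z$, one can assume $|\zeta_n|\leq1$ on $\Omega'$. The Taylor coefficients of $d_\kappa$ are then bounded by $1$. Hence the above Hankel determinants $H_{k,p}(\kappa)$ are holomorphic in $\kappa$ and bounded by $(p+1)!$ on $\Omega'$.

\vspace{.1cm}

Let $\varpi$ be the harmonic measure of $\Omega'\setminus I$ at $0$. As $I$ is not polar, $\varpi(I)>0$, and by subharmonicity (see \cite[Section~4.3]{Ran})
$$
\log|H_{k,p}(0)|\;\leq\;\int_I\varpi(d\kappa)\,\log|H_{k,p}(\kappa)|\;+\;\log\big((p+1)!\big)\;.
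$$
Dividing by $k$, Fatou's lemma gives $\log\ell_p(0)\leq\int_I\varpi(d\kappa)\log\ell_p(\kappa)$, with a non-positive integrand. Dividing by $p+1$ and using Fatou's lemma again, one obtains $\frac{1}{p+1}\log\ell_p(0)\to-\infty$. Thus $d_0$ is meromorphic on $\CM$, contrary to the hypothesis.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Transfer}. Let $\Omega=\CM\setminus\{\imath y:y\in\RM,\,|y|\geq\frac14\}$. The spectrum of $D_{N,\phi}$ lies in $\imath[-4,4]$, so that the principal logarithm of $\one+\kappa D_{N,\phi}$ is holomorphic in $\kappa\in\Omega$. For $N=bn$ let us set
$$
\zeta_n(\kappa)\;=\;\Big(\frac2\kappa\Big)^{QN}\int_0^{2\pi}\frac{d\phi}{2\pi}\;e^{-\imath Q\phi}\int dU\;e^{-S_W}\,\exp\big(\alpha\,\Tr\log(\one+\kappa D_{N,\phi})\big)\;.
$$
At $\kappa=1/m$ this differs from $Z^Q_N$ by the $n$th power of a constant. If \eqref{eq-Trace} holds, then up to a rescaling of $z$ and the exponential of a polynomial, $d_{1/m}(z)$ is equal to the quotient of Fredholm determinants $\det(\one-zT_+)/\det(\one-zT_-)$. It is thus meromorphic on $\CM$. Hence it is sufficient to verify the hypotheses of Lemma~\ref{lem-Hartogs}.

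\vspace{.1cm}

The coefficient of $\kappa^j$ in the last exponential is a sum over families of closed paths of total length $j$, and the $\phi$-integral selects those with total winding number $Q$ in time. This requires $j\geq QN$, with equality only if all steps point forward in time. Hence $\zeta_n$ is holomorphic at $0$. The bound $|\zeta_n|\leq C^n$ is clear on compact sets not containing $0$, and follows near $0$ from the maximum principle. Keeping only the forward steps turns $\det(\one+\kappa D_{N,\phi})$ into $\prod_\xx\det(\one+(\kappa/2)^Ne^{\imath\phi}P_\xx)$, where $P_\xx$ is the ordered product of the temporal links at $\xx$. Therefore
$$
\zeta_n(0)\;=\;\int dU\;e^{-S_W}\,\chi(P)\;,\qquad\chi(P)\;=\;[\xi^Q]\,\prod_\xx\det(\one+\xi P_\xx)^\alpha\;,
$$
where $[\xi^Q]$ extracts a Taylor coefficient. Note that $\chi$ is a class function on $\Gg$.

\vspace{.1cm}

Gauging all layers of temporal links but one to $\one$ gives $\zeta_n(0)=\Tr\big(T_W^N\int_\Gg dg\,\chi(g)\pi(g)\big)$. Here $T_W$ is the transfer operator of the pure gauge theory on $L^2(\SU(N_c)^{3L^3})$ \cite{Lue}, and $\pi(g)$ is the unitary of the gauge transformation defined by the remaining layer $g$. The operator $T_W$ commutes with all $\pi(g)$ and has a smooth, symmetric and strictly positive kernel. By the Perron--Frobenius--Jentzsch theorem, its norm $\lambda$ is a simple eigenvalue with a positive, hence gauge invariant, eigenfunction, and all other eigenvalues have a smaller modulus. It follows that for some $r<1$
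$$
\zeta_n(0)\;=\;\lambda^{bn}\big(\nu_Q+\Oo(r^n)\big)\;,\qquad\nu_Q\;=\;\int_\Gg dg\;\chi(g)\;.
$$
Thus $d_0(z)$ is $(1-\lambda^bz)^{\nu_Q}$ times a function that is holomorphic and non-zero for $|z|<(r\lambda^b)^{-1}$. By Proposition~\ref{prop-Singlets} one can choose $Q$ such that $\nu_Q\notin\ZM$, and then $d_0$ has a branch point.
\hfill $\Box$

\appendix

\section{Continuation of non-negative kernels}
\label{app-Kernel}

The following principle is known from the theory of analytic reproducing kernels. A short proof is included.

\begin{lemma}
\label{lem-Kernel}
Let $\Omega\subset\RM^d$ be open and connected and let $k:\Omega\times\Omega\to\RM$ be real analytic. If $k$ is non-negative on a non-empty open subset $\Omega_0$, then it is non-negative on $\Omega$.
\end{lemma}

\noindent {\bf Proof.} Given finitely many points of $\Omega$, Weierstrass approximation and interpolation provide a polynomial curve $\gamma:[0,1]\to\Omega$ which starts in $\Omega_0$ and passes through them. The function $k(\gamma(s),\gamma(s'))$ is holomorphic on the square of a thin ellipse around $[0,1]$. Let us map this ellipse conformally onto the unit disc, fixing $0$ and sending its real points onto $(-1,1)$. In the new variables the kernel is a series $\sum_{i,j}k_{ij}s^i(s')^j$ converging on the bidisc, and it is non-negative on an interval around $0$. Derivatives at $0$ are limits of difference quotients, so that $\sum_{i,j}k_{ij}y_iy_j\geq0$ for all finitely supported real sequences $y$. Inserting truncations of $y_i=\sum_lc_ls_l^i$ shows that the kernel is non-negative on $(-1,1)$.
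\hfill $\Box$

\section{Counting static color singlets}
\label{app-Singlets}

The numbers $\nu_Q$ of Section~\ref{sec-Transfer} are given by
\begin{equation}
\label{eq-h}
\sum_{Q\geq0}\nu_Q\,\xi^Q\;=\;h(\xi^{N_c})^{L^3}\;,\qquad h(\xi^{N_c})\;=\;\int_{\SU(N_c)}dP\;\exp\big(\alpha\,\Tr\log(\one+\xi P)\big)\;.
\end{equation}
For integer $\alpha$, the dual Cauchy identity shows that the $q$th Taylor coefficient $h_q$ of $h$ is the Schur polynomial of the rectangle with $q$ rows and $N_c$ columns, evaluated on $\alpha$ variables equal to $1$. By the hook-content formula (see \cite[Chapter~I]{Mac} for both),
\begin{equation}
\label{eq-Hook}
h_q\;=\;\prod_{i=0}^{q-1}\;\prod_{j=0}^{N_c-1}\frac{\alpha+j-i}{i+j+1}\;.
\end{equation}
Both sides are polynomials in $\alpha$, so that this holds for all $\alpha$. For $N_c=3$ and $\alpha=\frac14$ one finds $h_1=\frac{15}{128}$ and $\nu_3=\frac{15}{128}L^3$.

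\begin{proposi}
\label{prop-Singlets}
For every $L$, at least one of the numbers $\nu_Q$ is not an integer.
\end{proposi}

\noindent {\bf Proof.} Set $V=L^3$. By \eqref{eq-h}, $h^V$ is bounded on the unit disc, so its coefficients tend to zero. If they are all integers, then $h^V$ is a polynomial $p$ with $p(0)=1$. Let $n$ be its degree. With $\vartheta=y\frac{d}{dy}$, the formula \eqref{eq-Hook} implies the hypergeometric equation
$$
\prod_{j=0}^{N_c-1}(\vartheta+j)\,h\;=\;y\prod_{j=0}^{N_c-1}(\alpha+j-\vartheta)\,h\;,
$$
which is then satisfied by all branches of $p^{1/V}$. Comparing the leading powers at infinity shows $\frac nV=\alpha+j$ for some $0\leq j\leq N_c-1$. In particular $\frac nV\notin\ZM$, so that $p$ has a zero $y_0\neq0$ of an order $l$ with $\frac lV\notin\ZM$. Then $y_0$ is a singular point of the equation, namely $y_0=(-1)^{N_c}$. The local exponents at this point are $0,1,\ldots,N_c-2$ and $N_c\alpha+N_c^2-1$. Hence
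$$
N_c\alpha+N_c^2-1\;=\;\frac lV\;\leq\;\frac nV\;\leq\;\alpha+N_c-1\;,
$$
which is impossible.
\hfill $\Box$

\end{document}
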